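\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Garsia numbers are approximation regular]{A short proof that Garsia numbers are approximation regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta\in(1,2)$ be a Garsia number and let $\Psi:\mathbb{N}\to\mathbb{R}_{\geq 0}$ satisfy $\sum_{n=1}^{\infty}2^{n}\Psi(n)=\infty$. Baker proved that for almost every $x\in[0,\frac{1}{\beta-1}]$ the inequalities
$$0\leq x-\sum_{i=1}^{n}\frac{\epsilon_{i}}{\beta^{i}}\leq \Psi(n)$$
have a solution $(\epsilon_{i})_{i=1}^{n}\in\{0,1\}^{n}$ for infinitely many $n$. We give a short, self-contained proof, with no further assumption on $\Psi$. It consists of a count of disjoint intervals followed by a change of scale, and uses neither Bernoulli convolutions nor a second moment inequality. The same change of scale shows that infinitely many of the solutions can be taken from a single $\beta$-expansion of $x$.
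\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta\in(1,2)$ and write $I_{\beta}:=[0,\frac{1}{\beta-1}]$. Each $x\in I_{\beta}$ can be represented as $\sum_{i=1}^{\infty}\epsilon_{i}\beta^{-i}$ with digits $\epsilon_{i}\in\{0,1\}$. Any such sequence of digits is a \emph{$\beta$-expansion} of $x$, and its first $n$ terms form an \emph{$n$-prefix} for $x$. The numbers that prefixes produce are the \emph{level $n$ sums}
$$S_{n}:=\Big\{\sum_{i=1}^{n}\frac{\epsilon_{i}}{\beta^{i}}:(\epsilon_{i})_{i=1}^{n}\in\{0,1\}^{n}\Big\},\qquad S_{0}:=\{0\}.$$
A word of length $n$ with sum $s$ is an $n$-prefix for $x$ exactly when $x\in s+\beta^{-n}I_{\beta}$.

To measure how closely these sums approach a typical point from below, Baker \cite{Bak1} attached to each $\Psi:\mathbb{N}\to\mathbb{R}_{\geq 0}$ the set
$$W_{\beta}(\Psi):=\bigcap_{m=1}^{\infty}\bigcup_{n=m}^{\infty}\bigcup_{s\in S_{n}}[s,s+\Psi(n)].$$
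Call $\Psi$ \emph{divergent} if $\sum_{n=1}^{\infty}2^{n}\Psi(n)=\infty$. If $\Psi$ is not divergent, then $W_{\beta}(\Psi)$ is null for Lebesgue measure $\lambda$ by the Borel--Cantelli lemma. The base $\beta$ is \emph{approximation regular} if $\lambda(I_{\beta}\setminus W_{\beta}(\Psi))=0$ for every divergent $\Psi$.

A real algebraic integer $\beta>1$ is a \emph{Garsia number} if its norm is $\pm2$ and all of its conjugates lie outside the closed unit disc. The purpose of this note is to give a simple proof of the main theorem of \cite{Bak1}.

\begin{thm}[Baker]
\label{main theorem}
Every Garsia number $\beta\in(1,2)$ is approximation regular.
\end{thm}

We work with the union of all the intervals $[s,s+\Psi(n)]$ in place of their limsup. A count of disjoint intervals shows that the measure of this union is at least a constant \emph{that is the same for every divergent $\Psi$}. Magnifying about a point of $I_{\beta}$ merely replaces $\Psi$ by another divergent function. So the union fills a fixed proportion of every subinterval of $I_{\beta}$, and therefore has full measure.

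The same magnification gives the next statement. It is \cite[Theorem 1.4]{Bak1} with the hypothesis that $\Psi$ be ``decaying regularly'' removed.

\begin{thm}
\label{expansion theorem}
If $\beta$ is approximation regular and $\Psi$ is divergent, then almost every $x\in I_{\beta}$ has a $\beta$-expansion $(\epsilon_{i})_{i=1}^{\infty}$ such that $0\leq x-\sum_{i=1}^{n}\epsilon_{i}\beta^{-i}\leq\Psi(n)$ for infinitely many $n$.
\end{thm}

Section \ref{preliminaries} records some elementary facts. The two theorems are proved in Sections \ref{main section} and \ref{expansion section}, and Section \ref{last section} contains two comments and an example. Before that, we describe the earlier proofs and the ideas that we borrow.

The proof in \cite{Bak1} starts, as ours does, from Garsia's separation estimate \cite{Gar}. To count level $n$ sums in a small interval, it then calls on three results about Bernoulli convolutions: Garsia's bound on the density, the theorem of Mauldin and Simon \cite{MauSim} on equivalence with Lebesgue measure, and Kempton's estimates \cite{Kem} for the number of prefixes. It finishes with bounds on pairwise intersections, the Chung--Erd\H{o}s inequality \cite{ChEr} and the Lebesgue density theorem.

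Baker returned to Garsia numbers in \cite[Section 9.1]{Bak3} with an argument that avoids Kempton's estimates. The method of that memoir obtains positive measure from a second moment bound, and passes to full measure under a decay condition on $\Psi$. Baker and Koivusalo \cite[Theorem 2.5]{BakKoi} proved the recurrence analogue of Theorem \ref{main theorem} for all divergent rates. Their proof again uses the absolute continuity of the Bernoulli convolution and the almost everywhere positivity of its density.

Both of our steps have precedents. The principle that separated points keep adding measure to a union of intervals, for as long as that union is small, was used by Chaika \cite[Section 2]{Cha} and by Boshernitzan and Chaika \cite{BosCha}. Lemma \ref{packing lemma} is a version of their argument, in which there are no boundary terms because the sets $S_{n}$ are nested and the intervals are one-sided. Rescaling along a $\beta$-expansion of a density point appears in \cite[Section 2]{Bak2}. That rescaling costs a factor $(\beta/2)^{k}$ at depth $k$, which is absorbed there by the assumption $2^{n}\Psi(n)\to\infty$. The observation behind this note is that the factor is harmless when the lower bound does not depend on $\Psi$. Thus no local count of level $n$ sums is needed.

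\section{Preliminaries}
\label{preliminaries}

For all $k,n\geq0$ we have
\begin{equation}
\label{self similarity}
S_{n}\subseteq S_{n+1},\qquad S_{k}+\beta^{-k}S_{n}=S_{k+n},\qquad S_{k}+\beta^{-k}I_{\beta}=I_{\beta}.
\end{equation}
The first two relations come from appending a zero and from concatenating words. The third follows by induction from the case $k=1$, which holds because $[0,\frac{1}{\beta(\beta-1)}]$ and $[\frac{1}{\beta},\frac{1}{\beta-1}]$ overlap.

Suppose that $\Psi$ is divergent. Then so is $\min\{\Psi(n),c2^{-n}\}$ for any $c>0$, since this function either equals $c2^{-n}$ infinitely often or agrees with $\Psi$ from some point on. For each $k\geq 0$ the function
$$\Psi_{k}(n):=\beta^{k}\Psi(n+k)$$
is also divergent, since $\sum_{n\geq1}2^{n}\Psi_{k}(n)=(\beta/2)^{k}\sum_{n>k}2^{n}\Psi(n)$.

The one theorem that we quote is the Lebesgue density theorem, in the following form: if $V\subseteq\mathbb{R}$ is measurable, then for almost every $x\notin V$ we have $\lambda(V\cap[x-r,x+r])/r\to0$ as $r\to0$.

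\section{Proof of Theorem \ref{main theorem}}
\label{main section}

In this section $\beta\in(1,2)$ is a Garsia number. We first recall Garsia's separation estimate \cite{Gar}, together with its standard proof.

\begin{lemma}
\label{separation lemma}
There is $c\in(0,1)$ such that, for every $n\geq1$, the sums of any two distinct words in $\{0,1\}^{n}$ differ by more than $c2^{-n}$. In particular $|S_{n}|=2^{n}$.
\end{lemma}

\begin{proof}
Let $\gamma_{1},\ldots,\gamma_{d}$ be the conjugates other than $\beta$; here $d\geq1$ as $\beta\notin\mathbb{Z}$. Their moduli exceed $1$ and have product $2/\beta<2$, so $c:=\prod_{j}(|\gamma_{j}|-1)$ lies in $(0,1)$.

The difference of the two sums is $\beta^{-n}P(\beta)$, where $P$ is a nonzero polynomial of degree less than $n$ with coefficients in $\{-1,0,1\}$. The minimal polynomial of $\beta$ has constant term $\pm2$, so it cannot divide $P$ in $\mathbb{Z}[z]$: the lowest nonzero coefficient of $P$ would be even. Hence $P(\beta)$ is a nonzero algebraic integer, and taking its norm gives
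$$1\leq|P(\beta)|\prod_{j=1}^{d}|P(\gamma_{j})|<|P(\beta)|\prod_{j=1}^{d}\frac{|\gamma_{j}|^{n}}{|\gamma_{j}|-1}=\frac{2^{n}}{c}\,\beta^{-n}|P(\beta)|.\qedhere$$
\end{proof}

Keep this value of $c$, and define
$$V(\Psi):=\bigcup_{n=1}^{\infty}\bigcup_{s\in S_{n}}[s,s+\Psi(n)].$$

\begin{lemma}
\label{packing lemma}
If $\Psi$ is divergent then $\lambda(V(\Psi)\cap I_{\beta})\geq c/2$.
\end{lemma}

\begin{proof}
Replacing $\Psi(n)$ by $\min\{\Psi(n),c2^{-n}\}$, we may assume that $\Psi(n)\leq c2^{-n}$. Then $\Psi(n)\in\beta^{-n}I_{\beta}$, so $V(\Psi)\subseteq I_{\beta}$ by (\ref{self similarity}). Put $v:=\lambda(V(\Psi))<\infty$. Let $V_{n}$ be the union of the intervals of level at most $n$ in the definition of $V(\Psi)$, with $V_{0}=\emptyset$.

Fix $n\geq1$ and consider the $2^{n-1}$ points $s\in S_{n}\setminus S_{n-1}$. Call such a point \emph{blocked} if $[s,s+\Psi(n)]$ meets $V_{n-1}$. In that case $V_{n-1}$ contains an interval $[t,u]$ with
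$$t\in S_{n-1},\qquad t\leq s+c2^{-n},\qquad u\geq s.$$
As $t$ and $s$ are distinct points of $S_{n}$, Lemma \ref{separation lemma} forces $t<s-c2^{-n}$. Therefore
$$[s-c2^{-n},s]\subseteq V(\Psi)\quad\text{for every blocked }s.$$
These intervals are pairwise disjoint by Lemma \ref{separation lemma}, so at most $2^{n}v/c$ points are blocked. For the unblocked points, the intervals $[s,s+\Psi(n)]$ are likewise pairwise disjoint, and they lie in $V_{n}\setminus V_{n-1}$. Hence
$$\lambda(V_{n}\setminus V_{n-1})\geq\Big(\frac{1}{2}-\frac{v}{c}\Big)2^{n}\Psi(n).$$
The left-hand sides add up to $v<\infty$, whereas $\sum_{n}2^{n}\Psi(n)=\infty$. So $v\geq c/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Let $\Psi$ be divergent, $x\in I_{\beta}$ and $k\geq0$. By (\ref{self similarity}) there is $s\in S_{k}$ such that $x$ lies in $s+\beta^{-k}I_{\beta}$, an interval of length $r_{k}:=\beta^{-k}/(\beta-1)$. For $t\in S_{n}$, the map $y\mapsto s+\beta^{-k}y$ sends $[t,t+\Psi_{k}(n)]$ to an interval of length $\Psi(n+k)$ with left endpoint in $S_{n+k}$. It therefore sends $V(\Psi_{k})\cap I_{\beta}$ into $V(\Psi)\cap[x-r_{k},x+r_{k}]$. Applying Lemma \ref{packing lemma} to $\Psi_{k}$ gives
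\begin{equation}
\label{local bound}
\lambda\big(V(\Psi)\cap[x-r_{k},x+r_{k}]\big)\geq\frac{c}{2}\,\beta^{-k}=\frac{c(\beta-1)}{2}\,r_{k}.
\end{equation}
This holds for every $x\in I_{\beta}$ and every $k$, so $\lambda(I_{\beta}\setminus V(\Psi))=0$ by the density theorem.

Finally, fix $m$ and set the values $\Psi(n)$ with $n<m$ equal to zero. The new function is still divergent, so $\bigcup_{n\geq m}\bigcup_{s\in S_{n}}[s,s+\Psi(n)]$ contains almost every point of $I_{\beta}$. Intersecting over $m$ gives $\lambda(I_{\beta}\setminus W_{\beta}(\Psi))=0$.
\end{proof}

\section{Proof of Theorem \ref{expansion theorem}}
\label{expansion section}

\begin{proof}[Proof of Theorem \ref{expansion theorem}]
We may assume that $\Psi(n)\leq2^{-n}$. Since $\beta$ is approximation regular and each $\Psi_{k}$ is divergent, the set
$$Z:=\bigcup_{k=0}^{\infty}\bigcup_{s\in S_{k}}\Big(s+\beta^{-k}\big(I_{\beta}\setminus W_{\beta}(\Psi_{k})\big)\Big)$$
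is null. Let $x\in I_{\beta}\setminus Z$, and let $(\epsilon_{i})_{i=1}^{k}$ be any $k$-prefix for $x$, possibly empty, with sum $s$. The point $y:=\beta^{k}(x-s)$ lies in $I_{\beta}$, and hence in $W_{\beta}(\Psi_{k})$ because $x\notin Z$. So there are $n\geq1$ and digits $\epsilon_{k+1},\ldots,\epsilon_{k+n}$ with $0\leq y-\sum_{i=1}^{n}\epsilon_{k+i}\beta^{-i}\leq\Psi_{k}(n)$. Equivalently,
$$0\leq x-\sum_{i=1}^{k+n}\frac{\epsilon_{i}}{\beta^{i}}\leq\Psi(k+n).$$
Since $\Psi(k+n)\in\beta^{-(k+n)}I_{\beta}$, the longer word is again a prefix for $x$. Starting from the empty word and repeating this step produces the required expansion.
\end{proof}

\section{Final comments}
\label{last section}

Even the density theorem can be avoided, by the following standard argument. Let $J\subseteq I_{\beta}$ be an interval of positive length. Apply (\ref{local bound}) at its midpoint, taking the least $k$ for which $r_{k}<\lambda(J)/2$. Then $r_{k}\geq\lambda(J)/(2\beta)$, so
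$$\lambda(V(\Psi)\cap J)\geq\delta\lambda(J),\qquad\text{where }\delta:=\frac{c(\beta-1)}{4\beta}.$$
As before, let $V_{n}$ be the union of the intervals of level at most $n$. The set $I_{\beta}\setminus V_{n}$ is a finite disjoint union of intervals, and therefore
$$\delta\lambda(I_{\beta}\setminus V(\Psi))\leq\delta\lambda(I_{\beta}\setminus V_{n})\leq\lambda\big((V(\Psi)\cap I_{\beta})\setminus V_{n}\big).$$
The right-hand side tends to zero as $n\to\infty$, so $\lambda(I_{\beta}\setminus V(\Psi))=0$.

The arithmetic of $\beta$ enters only through Lemma \ref{separation lemma}. Any $\beta\in(1,2)$ that satisfies the conclusion of that lemma is therefore approximation regular.

The following example applies the two theorems to a function that is neither monotone nor decaying regularly.

\begin{example}
Let $\beta\in(1,2)$ be a Garsia number. Put $\Psi(p)=1/(p2^{p})$ when $p$ is prime, and $\Psi(n)=0$ otherwise. This function is divergent because $\sum_{p}1/p=\infty$. Hence almost every $x\in I_{\beta}$ has a $\beta$-expansion such that
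$$0\leq x-\sum_{i=1}^{p}\frac{\epsilon_{i}}{\beta^{i}}\leq\frac{1}{p2^{p}}$$
for infinitely many primes $p$.
\end{example}

\end{document}
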